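\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hardy--Sobolev extremals on hyperbolic domains]{A Short Proof of the Existence of Hardy--Sobolev Extremals on Domains of Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a smooth bounded domain of the hyperbolic space $\Bn$ containing the pole of the Hardy potential $V_2$. Chan, Ghoussoub, Mazumdar, Shakerian and Faria found conditions under which the Hardy--Sobolev quotient of $-\Delta_{\Bn}-\gamma V_2-\lambda$, with exponent $2^*(s)$, $0<s<2$, has a minimizer on $\Omega$. We give a short proof of their theorem, in the sharper form due to Ghoussoub, Mazumdar and Robert: it suffices that $\lambda>0$ when $\gamma\le\frac{n(n-4)}4$, and that $\Omega$ have positive mass otherwise. Both cases follow from one quadratic criterion, which is proved by completing a square and needs no asymptotic expansion of the quotient. We also show that the theorem fails for $s=0$, and prove a substitute.
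\end{abstract}

\maketitle

\section{Introduction}

Hardy inequalities on a Riemannian manifold can be built from the distance to a point, as in Carron \cite{Carron}, or from a fundamental solution, as in Devyver--Fraas--Pinchover \cite{DFP}. On hyperbolic space, Sandeep and Tintarev \cite{ST} found a family of weights of the second kind for which radial functions have a scaling invariance. This note concerns the critical minimization problem attached to these weights.

Let $\Bn$, $n\ge3$, be the unit ball with the metric $g=4(1-r^2)^{-2}|dx|^2$, where $r=|x|$. Unless stated otherwise, $\nabla$ and $\Delta$ refer to $g$, and integrals are taken over $\Bn$ with respect to $dv_g$. The fundamental solution $G$ and the weights are given by
\[
f(r)=\frac{(1-r^2)^{n-2}}{r^{n-1}},\qquad G(r)=\int_r^1f(t)\,dt,\qquad
V_q=\frac{f^2\,(1-r^2)^2}{4(n-2)^2\,G^{\frac{q+2}2}}.
\]
Throughout, $0\le\gamma<\gamma_H:=\frac{(n-2)^2}4$, $0\le s<2$ and $p=2^*(s)=\frac{2(n-s)}{n-2}$. We set
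\[
\beta_\pm=\frac{n-2}2\pm\sqrt{\gamma_H-\gamma},\qquad \alpha_\pm=\frac{\beta_\pm}{n-2}.
\]
The space $H^1(\Bn)$ is the completion of $C_c^\infty(\Bn)$ in the Dirichlet norm; by the Poincar\'e inequality it is the usual Sobolev space. Let $\Omega\Subset\Bn$ be a smooth domain containing $0$. We identify $H^1_0(\Omega)$ with the set of elements of $H^1(\Bn)$ that vanish outside $\Omega$. For $\lambda\in\R$, put
\[
Q_\lambda(u)=\int\left(|\nabla u|^2-\gamma V_2u^2-\lambda u^2\right),\qquad
\|u\|=\Big(\int V_p|u|^p\Big)^{1/p}.
\]
The question is whether the following infimum is attained:
\[
\mu_{\gamma,\lambda}(\Omega)=\inf_{u\in H^1_0(\Omega)\setminus\{0\}}\frac{Q_\lambda(u)}{\|u\|^2}.
\]

The Euclidean version goes back to Brezis--Nirenberg \cite{BN}. With a Hardy potential, Jannelli \cite{Jan} observed that the answer depends on whether the singular solution of the linear equation is locally square integrable. When it is, a global invariant enters, as in the work of Schoen \cite{Schoen} and Druet \cite{Druet}. This is the Hardy-singular mass of Ghoussoub--Robert \cite{GR}, whose hyperbolic counterpart was introduced by Chan, Ghoussoub, Mazumdar, Shakerian and Faria \cite{CGMSF}. For $\gamma>\frac{n(n-4)}4$, one says that $\Omega$ has \emph{hyperbolic mass} $m=m^H_{\gamma,\lambda}(\Omega)$ if there is $K\in C^\infty(\overline\Omega\setminus\{0\})$, $K\ge0$, such that
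\begin{equation}\label{mass}
\begin{cases}
-\Delta K-\gamma V_2K=\lambda K&\text{in }\Omega\setminus\{0\},\\
K=0&\text{on }\partial\Omega,\\
K=G^{\alpha_+}+m\,G^{\alpha_-}+o(G^{\alpha_-})&\text{as }x\to0.
\end{cases}
\end{equation}
Existence and uniqueness of $K$ are the subject of \cite[Theorem 2]{CGMSF}. We shall need only the definition, since the hypothesis of positive mass itself supplies $K$.

\begin{theorem}\label{main}
Let $0<s<2$, and assume that $Q_\lambda$ is coercive on $H^1_0(\Omega)$. Then $\mu_{\gamma,\lambda}(\Omega)$ is attained in each of the following cases:
\begin{enumerate}
\item $\gamma\le\frac{n(n-4)}4$ and $\lambda>0$;
\item $\gamma>\frac{n(n-4)}4$ and $m^H_{\gamma,\lambda}(\Omega)>0$.
\end{enumerate}
\end{theorem}

This contains the main result, Theorem 3, of \cite{CGMSF}, where case (1) carries the stronger assumptions $n\ge5$ and $\lambda>\frac{n-2}{n-4}\big(\frac{n(n-4)}4-\gamma\big)$. The proof there passes conformally to a Euclidean problem with variable coefficients, whose behavior at the pole differs for $n=3$, $n=4$ and $n\ge5$. It then expands the quotient along two families of concentrating test functions, following \cite{GR}. The improvement to $\lambda>0$ is due to Ghoussoub, Mazumdar and Robert \cite[Theorem 1.1]{GMR}, who deduce both cases from a blow-up analysis of subcritical solutions.

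Our proof keeps the classical scheme of Aubin \cite{Aubin} and Brezis--Nirenberg \cite{BN}: a minimizer exists once the infimum lies strictly below the level $\mu_*$ at which concentration occurs. What changes is the proof of the strict inequality. We show in Proposition \ref{criterion} that it holds whenever some $K\ge0$, vanishing outside $\Omega$, satisfies
\begin{equation}\label{crit}
Q_0(K-G^{\alpha_+})<\lambda\int K^2 .
\end{equation}
In case (1) the right-hand side can be made infinite. In case (2) the difference of the two sides is a positive multiple of the mass.

Several ingredients have precedents. Correcting a bubble by the regular part of a Green function is Schoen's idea \cite{Schoen}, used also in \cite{GR,CGMSF}, and lowering a bubble by a constant appears in \cite{FG}. Our use of H\"older's inequality is a form of the duality between Sobolev and Hardy--Littlewood--Sobolev inequalities \cite{Lieb}. On closed manifolds, Hermann and Humbert \cite{HH} expressed the mass through a quadratic functional. The contribution here is the criterion \eqref{crit} and its proof, which has no error terms. Besides textbook facts, we use only the Brezis--Lieb lemma and the sharp Euclidean inequality \eqref{euclid}, which is also an input to \cite{CGMSF}.

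The range $0<s<2$ is the one assumed in \cite[Section 5]{CGMSF}, where the theorem is proved, and in \cite{GMR}. Since the abstract of \cite{CGMSF} also admits $s=0$, we treat that value separately. Let $S$ be the best Euclidean Sobolev constant, let $2^*=\frac{2n}{n-2}$, and set
\[
\sigma(\Omega)=S\,\big(\max\nolimits_{\overline\Omega}V_{2^*}\big)^{-2/2^*}.
\]

\begin{theorem}\label{endpoint}
Let $s=0$.
\begin{enumerate}
\item[(a)] If $Q_\lambda$ is coercive and condition (1) or (2) of Theorem \ref{main} holds, then $\mu_{\gamma,\lambda}(\Omega)$ is attained or equals $\sigma(\Omega)$. It is attained if $\sigma(\Omega)\ge\mu_*$, where $\mu_*$ is defined in \eqref{level}.
\item[(b)] Let $\gamma<\frac{n(n-2)^3}{4(n-1)^2}$ and let $\lambda>0$ be sufficiently small. If $\Omega$ contains a sufficiently large ball about $0$, then $Q_\lambda$ is coercive and $\mu_{\gamma,\lambda}(\Omega)$ is not attained.
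\end{enumerate}
\end{theorem}

As $(n-4)(n-1)^2<(n-2)^3$, part (b) applies to $n\ge5$ and $\gamma=\frac{n(n-4)}4$, where the condition in \cite{CGMSF} reads $\lambda>0$. Thus \cite[Theorem 3]{CGMSF} does not hold for $s=0$. Theorem \ref{endpoint} is proved in the last section and plays no part in the proof of Theorem \ref{main}.

\section{Hardy--Sobolev inequalities near the pole}

We apply to all functions the change of variable used for radial ones in \cite[Section 3]{CGMSF}. Let $\rho=G^{-1/(n-2)}$ and $y=\rho\,x/r$, so that $\rho'=f\rho^{n-1}/(n-2)$. As $r\to0$, we have $f\sim r^{1-n}$ and $G\sim r^{2-n}/(n-2)$. Hence $\rho/r$ has a positive limit, and
\[
a:=\Big(\frac{\rho}{r\rho'}\Big)^2=\Big(\frac{(n-2)G}{rf}\Big)^2\longrightarrow1 .
\]
So $x\mapsto y$ is a $C^1$ diffeomorphism of $\Bn$ onto $\R^n$, and we regard functions of $x$ also as functions of $y$. With $c=2^{n-2}/(n-2)$, polar coordinates give
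\begin{equation}\label{change}
\begin{gathered}
|\nabla u|^2\,dv_g=c\left(|\partial_\rho u|^2+a\,|\nabla_Tu|^2\right)dy,\\
V_2\,dv_g=c\,\rho^{-2}\,dy,\qquad V_p\,dv_g=c\,\rho^{-s}\,dy,
\end{gathered}
\end{equation}
where $\nabla_Tu$ is the part of the Euclidean gradient $\nabla_yu$ tangent to the spheres about $0$. Set
\[
E(u)=\int_{\R^n}\Big(|\nabla_yu|^2-\gamma\frac{u^2}{\rho^2}\Big)dy,\qquad \kappa=1-\frac\gamma{\gamma_H}>0.
\]
Hardy's inequality along rays, $\gamma_H\int_{\R^n}\rho^{-2}u^2\,dy\le\int_{\R^n}|\partial_\rho u|^2\,dy$, yields
\begin{equation}\label{hardy}
Q_0(u)\ge\kappa\int|\nabla u|^2\quad\text{and}\quad E(u)\ge\kappa\int_{\R^n}|\nabla_yu|^2\,dy
\end{equation}
on $H^1(\Bn)$ and $D^{1,2}(\R^n)$ respectively. It also shows that $H^1(\Bn)$ embeds in $L^2(V_2\,dv_g)$.

We recall the sharp Euclidean Hardy--Sobolev inequality (Lieb \cite{Lieb}, Chou--Chu \cite{CC}; it is stated in this form in \cite[Proposition 1]{GR}). For $0\le\gamma<\gamma_H$ and $0\le s<2$, there is $S_{\gamma,s}>0$ such that
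\begin{equation}\label{euclid}
E(u)\ge S_{\gamma,s}\Big(\int_{\R^n}\frac{|u|^p}{\rho^s}\,dy\Big)^{2/p}\qquad\text{for all }u\in D^{1,2}(\R^n),
\end{equation}
with equality for the multiples of the dilates of $(\rho^{k\beta_+}+\rho^{k\beta_-})^{-1/k}$, where $k=\frac{2-s}{n-2}$. By \eqref{change}, this says that
\begin{equation}\label{level}
cE(u)\ge\mu_*\|u\|^2,\qquad\text{where }\mu_*:=c^{1-2/p}S_{\gamma,s}.
\end{equation}
In particular, $\|\cdot\|$ is finite on $H^1_0(\Omega)$.

\begin{lemma}\label{local}
For each $\nu\in(0,\mu_*)$ there is a ball $B$ about $0$ such that $Q_0(u)\ge\nu\|u\|^2$ for all $u\in H^1_0(B)$.
\end{lemma}

\begin{proof}
Write $\nu=(1-\tau)\mu_*$, and choose $B$ on which $a\ge1-\tau\kappa$. By \eqref{change}, \eqref{hardy} and \eqref{level},
\[
Q_0(u)\ge cE(u)-c\tau\kappa\int_{\R^n}|\nabla_yu|^2\,dy\ge(1-\tau)\,cE(u)\ge\nu\|u\|^2.\qedhere
\]
\end{proof}

\section{The explicit solutions and the strict inequality}

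Put
\[
\Gamma=G^{\alpha_+}=\rho^{-\beta_+},\qquad U_\eps=\big(\rho^{k\beta_+}+\eps\rho^{k\beta_-}\big)^{-1/k}\quad(\eps>0).
\]
Each $U_\eps$ is an extremal of \eqref{euclid}, normalized so that $U_\eps$ increases to $\Gamma$ as $\eps\downarrow0$. By \eqref{change}, radial elements of $D^{1,2}(\R^n)$ belong to $H^1(\Bn)$. This applies to $U_\eps$ and, because $2\beta_+>n-2$, to $\min\{\Gamma,t\}$ for every $t>0$.

Denote by $Q_0(\cdot,\cdot)$ and $E(\cdot,\cdot)$ the symmetric bilinear forms associated with $Q_0$ and $E$. For $U=U_\eps$ we have
\begin{equation}\label{EL}
Q_0(U,v)=\mu_*\|U\|^{2-p}\int V_p\,U^{p-1}v\qquad\text{for all }v\in H^1(\Bn).
\end{equation}
Indeed, if $v\in C_c^\infty(\Bn)$, then $Q_0(U,v)=cE(U,v)$ because $U$ is radial, and \eqref{EL} is the Euler--Lagrange equation of \eqref{level}. Both sides are continuous in $v\in H^1(\Bn)$, since $V_pU^{p-2}/V_2=(\rho^{(n-2)/2}U)^{p-2}$ is bounded.

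The next statement is the main step.

\begin{prop}\label{criterion}
Let $\lambda>0$, and let $K\ge0$ be a function on $\Bn$ that vanishes outside $\Omega$. Assume that $w=K-\Gamma$ belongs to $H^1(\Bn)$ and that
\[
Q_0(w)<\lambda\int K^2,
\]
where the integral may be infinite. Then $\mu_{\gamma,\lambda}(\Omega)<\mu_*$.
\end{prop}

\begin{proof}
The functions $(U_\eps+w)_+$ lie in $H^1(\Bn)$ and increase to $K$ as $\eps\downarrow0$. In particular they vanish outside $\Omega$, so they lie in $H^1_0(\Omega)$. By monotone convergence we can fix $\eps$ so that, with $U=U_\eps$, $v=U+w$ and $u=v_+$,
\[
\lambda\int u^2>Q_0(w).
\]
Since $Q_0\ge0$, we have $Q_0(u)\le Q_0(v_+)+Q_0(v_-)=Q_0(v)$. Since $v\le u$, equation \eqref{EL} and H\"older's inequality give $Q_0(U,v)\le\mu_*\|U\|\,\|u\|$. Finally, $Q_0(U)=\mu_*\|U\|^2$. Therefore
\begin{align*}
Q_\lambda(u)&<Q_0(v)-Q_0(v-U)=2Q_0(U,v)-Q_0(U)\\
&\le\mu_*\left(2\|U\|\,\|u\|-\|U\|^2\right)\le\mu_*\|u\|^2 .
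\end{align*}
The strict inequality forces $u\ne0$, and the conclusion follows.
\end{proof}

\section{The mass of the perturbed Hardy--Schr\"odinger operator}

The outward flux of $\nabla G$ through every sphere about $0$ equals $-A$, where $A=2^{n-2}|\mathbb S^{n-1}|$. Away from $0$ we have $\Delta G=0$ and $|\nabla G|^2=(n-2)^2V_2G^2$, hence
\[
-\Delta G^{\alpha_\pm}=\gamma V_2G^{\alpha_\pm}.
\]
Note also that $G^{\alpha_\pm}$ is comparable to $r^{-\beta_\pm}$ near $0$, that $\alpha_++\alpha_-=1$, and that
\begin{equation}\label{threshold}
\gamma>\tfrac{n(n-4)}4\iff\beta_+<\beta_-+2\iff2\beta_+<n\iff\Gamma\in L^2(\Omega).
\end{equation}

\begin{lemma}\label{green}
Let $\gamma>\frac{n(n-4)}4$, and let $K$ satisfy \eqref{mass}. Extend $K$ by zero outside $\Omega$. Then $K\in L^2(\Bn)$, $w=K-\Gamma\in H^1(\Bn)$, and
\begin{equation}\label{identity}
\lambda\int K^2-Q_0(w)=A\,(\alpha_+-\alpha_-)\,m .
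\end{equation}
\end{lemma}

\begin{proof}
By \eqref{threshold}, $K\in L^2(\Bn)$. The function $z=w-mG^{\alpha_-}$ satisfies, as $x\to0$,
\[
z=o(r^{-\beta_-}),\qquad-\Delta z=\gamma V_2z+\lambda K=o(r^{-\beta_--2}).
\]
The interior estimate $|\nabla z(x)|\le C(r^{-1}\sup|z|+r\sup|\Delta z|)$, with suprema over the Euclidean ball of radius $r/2$ about $x$, then gives
\begin{equation}\label{asymp}
w=mG^{\alpha_-}+o(r^{-\beta_-}),\qquad\nabla w=m\nabla G^{\alpha_-}+o(r^{-\beta_--1}).
\end{equation}
As $2\beta_-+2<n$, the function $w$ is of class $H^1$ near $0$. It is locally Lipschitz elsewhere and equals $-\Gamma$ outside $\Omega$, so $w\in H^1(\Bn)$.

Consider the vector field $X=K\nabla w-w\nabla\Gamma$ on $\Bn\setminus\{0\}$. It is smooth up to $\partial\Omega$ from each side, and continuous across $\partial\Omega$ because $K$ vanishes there. On both sides $-\Delta w=\gamma V_2w+\lambda K$, so
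\[
\operatorname{div}X=|\nabla w|^2+K\Delta w-w\Delta\Gamma=|\nabla w|^2-\gamma V_2w^2-\lambda K^2 .
\]
Outside $\Omega$ we have $X=\alpha_+G^{2\alpha_+-1}\nabla G$. Since $\alpha_+>\frac12$, the flux of $X$ through $\{r=R\}$ tends to $0$ as $R\to1$. Near the origin, \eqref{asymp} gives
\[
X=m(\alpha_--\alpha_+)\nabla G+o(r^{1-n}),
\]
so the outward flux through $\{r=\delta\}$ tends to $A(\alpha_+-\alpha_-)m$ as $\delta\to0$. The divergence theorem on $\{\delta<r<R\}$ yields \eqref{identity}.
\end{proof}

\section{Existence of extremals on bounded domains of $\Bn$}

The compactness step is standard (compare \cite{BN}), and we include its proof.

\begin{lemma}\label{compact}
If $0<s<2$, $Q_\lambda$ is coercive on $H^1_0(\Omega)$, and $\mu:=\mu_{\gamma,\lambda}(\Omega)<\mu_*$, then $\mu$ is attained.
\end{lemma}

\begin{proof}
Note that $\mu\ge0$. Fix $\nu\in(\mu,\mu_*)$, take $B$ from Lemma \ref{local}, and let $\eta\in C_c^\infty(B)$ satisfy $0\le\eta\le1$ and $\eta=1$ near $0$. Let $(u_j)$ be a minimizing sequence with $\|u_j\|=1$. By coercivity, we may assume that $u_j\to u$ weakly in $H^1_0(\Omega)$ and almost everywhere. As $p<2^*$, Rellich's theorem shows that $v_j=u_j-u$ tends to $0$ in $L^2(\Omega)$ and in $L^p(\Omega)$. The weights $V_2$ and $V_p$ are bounded on $\Omega\cap\{\eta\ne1\}$, so
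\begin{equation}\label{null}
Q_\lambda(v_j)\ge Q_0(\eta v_j)+o(1)\ge\nu\|\eta v_j\|^2+o(1)=\nu\|v_j\|^2+o(1).
\end{equation}
Let $t=\|u\|^p\in[0,1]$. Since $(u_j)$ is bounded in $L^p(V_p\,dv_g)$ and converges almost everywhere, the Brezis--Lieb lemma \cite{BL} gives $\|u_j\|^p-\|v_j\|^p\to\|u\|^p$, that is, $\|v_j\|^p\to1-t$. Weak convergence gives $Q_\lambda(u_j)=Q_\lambda(u)+Q_\lambda(v_j)+o(1)$. Hence
\[
\mu\ge Q_\lambda(u)+\nu(1-t)^{2/p}\ge\mu t^{2/p}+\nu(1-t)^{2/p}\ge\mu t+\nu(1-t).
\]
Because $\nu>\mu$, it follows that $t=1$ and $Q_\lambda(u)=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{compact}, it suffices to find a function $K$ as in Proposition \ref{criterion}.

In case (1), choose $t$ so large that $\{\Gamma\ge t\}\subset\Omega$, and take $K=(\Gamma-t)_+$. Then $w=-\min\{\Gamma,t\}$ belongs to $H^1(\Bn)$, while $\lambda\int K^2=+\infty$ by \eqref{threshold}.

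In case (2), take $K$ from \eqref{mass}. Since $m>0$, Lemma \ref{green} gives $\lambda\int K^2>Q_0(w)\ge0$, and in particular $\lambda>0$.
\end{proof}

\section{Existence and non-existence when $s=0$}

When $s=0$, so that $p=2^*$, minimizing sequences can also concentrate away from the pole. Write $|u|_p$ for the unweighted norm of $L^p(\Bn)$. The Euclidean Sobolev inequality in the variable $x$, applied to $\big(\frac2{1-r^2}\big)^{(n-2)/2}u$, reads
\begin{equation}\label{sob}
\int\Big(|\nabla u|^2-\frac{n(n-2)}4u^2\Big)\ge S\,|u|_p^2 .
\end{equation}
The constant $S$ is sharp for functions supported in any given ball. On balls shrinking to a point $x_0\in\Omega\setminus\{0\}$, H\"older's inequality gives $\int u^2=o(|u|_p^2)$ uniformly, and so $\mu_{\gamma,\lambda}(\Omega)\le S\,V_p(x_0)^{-2/p}$. Thus
\begin{equation}\label{upper}
\mu_{\gamma,\lambda}(\Omega)\le\sigma(\Omega).
\end{equation}
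Moreover, if $\eta,\zeta$ are smooth and $\eta^2+\zeta^2=1$, then for $u\in H^1_0(\Omega)$,
\begin{equation}\label{ims}
\begin{gathered}
Q_\lambda(u)=Q_\lambda(\eta u)+Q_\lambda(\zeta u)-\int\left(|\nabla\eta|^2+|\nabla\zeta|^2\right)u^2,\\
\|u\|^2\le\|\eta u\|^2+\|\zeta u\|^2 .
\end{gathered}
\end{equation}
The first line follows from the product rule, and the second is the triangle inequality in $L^{p/2}(V_p\,dv_g)$.

\begin{proof}[Proof of Theorem \ref{endpoint}]
(a) Put $\mu=\mu_{\gamma,\lambda}(\Omega)$. The assumption $s>0$ was used only to obtain \eqref{null}, so we still have $\mu<\mu_*$. In view of \eqref{upper}, both assertions follow if we show that $\mu$ is attained when $\mu<\sigma(\Omega)$. In the proof of Lemma \ref{compact}, take $\mu<\nu<\min\{\mu_*,\sigma(\Omega)\}$, and choose $\eta$ so that $\zeta=\sqrt{1-\eta^2}$ is smooth. Since $v_j\to0$ in $L^2(\Omega)$, we get from \eqref{ims}, Lemma \ref{local} and \eqref{sob} that
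\begin{align*}
Q_\lambda(v_j)&=Q_0(\eta v_j)+\int|\nabla(\zeta v_j)|^2+o(1)\\
&\ge\nu\|\eta v_j\|^2+\sigma(\Omega)\|\zeta v_j\|^2+o(1)\ge\nu\|v_j\|^2+o(1).
\end{align*}
This replaces \eqref{null}, and the rest of that proof is unchanged.

(b) As $r\to1$, we have $V_2\to\frac{(n-1)^2}{(n-2)^2}$ and $V_p=V_2G^{1-p/2}\to\infty$. The assumption on $\gamma$ allows us to take $\lambda>0$ so small that
\[
2\lambda\le\kappa\,\frac{n(n-2)}4\qquad\text{and}\qquad\gamma\,\frac{(n-1)^2}{(n-2)^2}+2\lambda<\frac{n(n-2)}4 .
\]
By the first inequality, \eqref{hardy} and \eqref{sob}, we have $Q_{2\lambda}(u)\ge\kappa S|u|_p^2$ for all $u\in H^1(\Bn)$. In particular $Q_\lambda\ge\frac12Q_0$ is coercive. By the second inequality and \eqref{sob}, there is a ball $B_0\Subset\Bn$ about $0$ such that $Q_{2\lambda}(u)\ge S|u|_p^2$ whenever $u$ vanishes on $B_0$.

Choose a smooth function $\psi$ of the hyperbolic distance to $0$ such that $\psi=0$ on $B_0$, $\psi=\pi/2$ outside a larger ball $B_1\Subset\Bn$, and $|\nabla\psi|^2\le\lambda/2$. Set $\eta=\cos\psi$ and $\zeta=\sin\psi$. Since $V_p\to\infty$, we have $\sigma(\Omega)\le\kappa\,\sigma(B_1)$ as soon as $\Omega$ contains a sufficiently large ball. Then \eqref{ims} gives, for every nonzero $u\in H^1_0(\Omega)$,
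\begin{align*}
Q_\lambda(u)&>Q_{2\lambda}(\eta u)+Q_{2\lambda}(\zeta u)\\
&\ge\kappa\,\sigma(B_1)\|\eta u\|^2+\sigma(\Omega)\|\zeta u\|^2\ge\sigma(\Omega)\|u\|^2 .
\end{align*}
By \eqref{upper}, no such $u$ is a minimizer.
\end{proof}

\begin{remark}
Positive mass does not restore existence when $s=0$. Let $Q_\lambda$ be coercive, and let $K$ and $w$ be as in Lemma \ref{green}. For $\phi\in H^1_0(\Omega)$ we have $Q_0(w,\phi)=\lambda\int K\phi$, by density of $C_c^\infty(\Omega\setminus\{0\})$. So replacing $(K,w)$ by $(K+\phi,w+\phi)$ lowers the left-hand side of \eqref{identity} by $Q_\lambda(\phi)\ge0$; this is the analogue of the variational principle in \cite{HH}. If $\{\Gamma\ge t\}\subset\Omega$, the choice $K+\phi=(\Gamma-t)_+$ gives
\[
A(\alpha_+-\alpha_-)\,m\ge\lambda\int(\Gamma-t)_+^2-Q_0(\min\{\Gamma,t\}).
\]
The last term tends to $0$ with $t$, so for $\lambda>0$ the mass is positive once $\Omega$ contains a large ball. Hence Theorem \ref{endpoint}(b), with $\max\{\frac{n(n-4)}4,0\}<\gamma<\frac{n(n-2)^3}{4(n-1)^2}$, gives domains of positive mass without extremals.
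\end{remark}

\end{document}
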